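\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\lame}{\lambda_{\mathrm{e}}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Convergence of Schur complement enclosures]{A short proof of
convergence for eigenvalue enclosures based on the Schur complement}
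\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eigenvalue enclosures, Schur complement, Temple's inequality,
magnetohydrodynamics}

\begin{abstract}
Boulton and Strauss obtained two-sided bounds for the eigenvalues of a top
dominant operator matrix from its Schur complement, and proved that the
errors are quadratic in the distance from the eigenspace to the trial space.
We give a short variational proof of these results. For the upper bound we
exhibit one test subspace, and for the lower bound one test vector. The
argument uses no perturbation theory of resolvents, and it removes a
closedness hypothesis from the theorem on lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

Small oscillations of an ideal plasma about an equilibrium obey an equation
$\rho\,\partial_t^2\xi+K\xi=0$, where $\xi$ is the displacement, $\rho$ the
density and $K$ the force operator. In a plane slab, separation of variables
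turns the search for normal modes into the eigenvalue problem for the
self-adjoint closure $M$ of a matrix
\begin{equation}\label{matrix}
M_0=\begin{pmatrix}A&B\\B^*&D\end{pmatrix}
\end{equation}
whose top left entry dominates the others, see \cite{Lif,Tre}. Infinitely many
eigenvalues of $M$ lie to the right of bands of essential spectrum, and there
a direct Galerkin calculation may return spurious values.

The eigenvalues to the right of $\Spec(D)$ are described by a variational
principle for the Schur complement $S(\mu)$, due to Kraus, Langer and Tretter
\cite{KLT}. Boulton and Strauss \cite{BS} built a certified numerical method on
this principle. The Galerkin method for $S(\cdot)$ provides an upper bound
$\mu_n^+$ for a given eigenvalue. The method of Zimmermann and Mertins
\cite{ZM,DP}, applied to $S(\mu_n^+)$, then provides a lower bound $\mu_n^-$.
The main results of that paper, \cite[Theorems~4.4 and~4.7]{BS}, show that both
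bounds converge quadratically.

The lower bound is the harder of the two, because the operator $S(\mu_n^+)$
changes with the trial space $\cL_n$. In \cite{BS} it is handled by comparing
resolvents in norm, counting eigenvalues inside a contour, proving that an
auxiliary operator family is holomorphic, and establishing density and
approximation properties of the spaces $(S(\mu_n^+)-b)\cL_n$. A general
convergence theorem for the Galerkin method is then applied to a resolvent.
Error estimates for the Zimmermann-Mertins method and its predecessor, the
Temple-Lehmann method, can also be found in \cite[Chapter~3]{Kny} and
\cite{BBB,BH}. These concern a fixed operator, and we know of no other proof of
the theorems in \cite{BS}.

Our approach avoids all of these steps. The lower bound is the best value of
Temple's quotient on $\cL_n$, so its error can be estimated from any one vector
of $\cL_n$. We take an approximant of an exact null vector of the Schur
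complement. As $\mu_n^+$ is already accurate to second order, the change of
operator contributes only a second order term to this quotient. The spectral
gap which makes the bound valid comes from monotonicity and continuity of
min-max values.

The individual tools are classical. Lemma~\ref{temple} is the inequality of
Temple and Kato \cite{Tem,Kat49} in the form used in \cite{ZM,DP}. The test
subspace in Lemma~\ref{ritz} is the usual one \cite[Chapter~6]{SF}, and Ritz
estimates involving only the eigenspace of interest are known from \cite{BO}.
The comparison in Lemma~\ref{monotone} and the description of eigenvalues as
zeros of min-max values appear in the work of Dolbeault, Esteban and S\'er\'e
\cite[Lemmas~2.1 and~2.2]{DES}. Lemma~\ref{index} is a form of the principle
in \cite{KLT}. We prove all four lemmas. Apart from the explicit formulas for
$M$ and $S(\mu)$, we assume only the spectral theorem, the min-max principle,
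and the closed graph and uniform boundedness theorems.

Section~\ref{single} contains two estimates for a single operator. The main
results are in Section~\ref{matrices}: Theorem~\ref{upper} treats upper bounds
and Theorem~\ref{lower} treats lower bounds. Section~\ref{examples} compares
our statements with those of \cite{BS} by means of examples.

\section{Bounds for a single operator}\label{single}

\subsection{Notation}
Let $T$ be self-adjoint and bounded below, with closed quadratic form $\ft$.
The spaces $\Dom(\ft)$ and $\Dom(T)$ carry the Hilbert norms
\[
\|u\|_\ft^2=\ft[u]+(1-\min\Spec(T))\|u\|^2
\qquad\text{and}\qquad
\|u\|_T^2=\|Tu\|^2+\|u\|^2.
\]
Trial spaces $\cL$ and $\cL_n$ are finite-dimensional. Let $\bullet$ stand for
$\ft$ or $T$. As in \cite{BS}, we write $(\cL_n)\in\Lambda(\bullet)$ if
$\cL_n\subset\Dom(\bullet)$ and $\dist_\bullet(u,\cL_n)\to0$ for every
$u\in\Dom(\bullet)$, and we put
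\[
\delta_\bullet(\cE,\cL)=\sup\{\dist_\bullet(\phi,\cL):
\phi\in\cE,\ \|\phi\|_\bullet=1\}.
\]
If $(\cL_n)\in\Lambda(\bullet)$, then $\delta_\bullet(\cE,\cL_n)\to0$ for every
finite-dimensional $\cE\subset\Dom(\bullet)$. The letter $C$ denotes constants
which do not depend on $n$ or on the vectors involved.

The Galerkin eigenvalues are
\[
E_j(T,\cL)=\inf_{\substack{V\subset\cL\\ \dim V=j}}\
\max_{0\ne u\in V}\frac{\ft[u]}{\|u\|^2},
\]
where $\inf\varnothing=\infty$. Replacing $\cL$ by $\Dom(\ft)$ defines
$E_j(T)$, and we set $E_\infty(T)=\sup_jE_j(T)$. The min-max principle
\cite[\S4.5]{Dav} states that $E_\infty(T)=\inf\Spec_\ess(T)$, and that the
$E_j(T)$ smaller than $E_\infty(T)$ are exactly the eigenvalues of $T$ below
this point, counted with multiplicity.

\subsection{The Galerkin method}

\begin{lemma}\label{ritz}
Assume that $E_j(T)=0<E_\infty(T)$ and let $\cE=\ker T$. Then
$E_j(T,\cL)\ge0$, and the inequality is strict if $\cL\cap\cE=\{0\}$. If
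$(\cL_n)\in\Lambda(\ft)$ and $\eps_n=\delta_\ft(\cE,\cL_n)$, then
$E_j(T,\cL_n)=\cO(\eps_n^2)$.
\end{lemma}

\begin{proof}
Let $\cN$ be the spectral subspace of $T$ for $(-\infty,0)$, so that
\[
\dim\cN<j\le\dim(\cN\oplus\cE)<\infty.
\]
Any $j$-dimensional subspace of $\cL$, in particular a minimizing one, contains
a non-zero $u\perp\cN$. For this vector $\ft[u]\ge0$, with equality only if
$u\in\cE$. This proves the first assertion.

Choose $g>0$ such that $\ft[w]\le-2g\|w\|^2$ on $\cN$, and let $P_n$ be the
orthogonal projection of $\Dom(\ft)$ onto $\cL_n$. For
$x=w+\phi\in\cN\oplus\cE$, the vector $r=P_nx-x$ satisfies
\[
\|r\|\le\|r\|_\ft\le\sigma_n\|w\|+C\eps_n\|\phi\|,
\]
where $\sigma_n=C\delta_\ft(\cN,\cL_n)\to0$ and $\eps_n\to0$. Since $T\phi=0$
and $T$ is bounded on $\cN$,
\begin{align*}
\ft[P_nx]&=\ft[w]+2\Re\langle Tw,r\rangle+\ft[r]
 \le-2g\|w\|^2+C\|w\|\,\|r\|+\|r\|_\ft^2\\
&\le-g\|w\|^2+C\|r\|_\ft^2
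 \le(C\sigma_n^2-g)\|w\|^2+C\eps_n^2\|\phi\|^2.
\end{align*}
For large $n$ we therefore have $\ft[P_nx]\le C\eps_n^2\|x\|^2$ and
$\|P_nx\|\ge\|x\|/2$ for all $x\in\cN\oplus\cE$. So $P_n(\cN\oplus\cE)$ is a
subspace of $\cL_n$ of dimension at least $j$, on which the Rayleigh quotient
is at most $4C\eps_n^2$.
\end{proof}

\subsection{Temple's quotient}
For a self-adjoint operator $R$, a real $b\notin\Spec(R)$ and a non-zero trial
space $\cL\subset\Dom(R)$, the Zimmermann-Mertins method computes
\[
\tau(R,b,\cL)=\min_{0\ne u\in\cL}
\frac{\langle(R-b)u,u\rangle}{\|(R-b)u\|^2}.
\]

\begin{lemma}\label{temple}
Let $a<b$ satisfy $(a,b]\cap\Spec(R)=\varnothing$, and write
$\tau=\tau(R,b,\cL)$. If $\tau<0$, then $b+1/\tau\le a$. If $u\in\cL$ satisfies
$\langle Ru,u\rangle<b\|u\|^2$, then $\tau<0$ and
\begin{equation}\label{quotient}
-\Big(b+\frac1\tau\Big)\le
\frac{\|Ru\|^2-b\langle Ru,u\rangle}{b\|u\|^2-\langle Ru,u\rangle}.
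\end{equation}
\end{lemma}

\begin{proof}
On $\Spec(R)$ we have $(t-b)^2+(b-a)(t-b)=(t-a)(t-b)\ge0$. The spectral theorem
gives $\tau\ge-1/(b-a)$, and the first assertion follows. For the second, the
definition of $\tau$ yields $\tau<0$ and
\[
-\frac1\tau\le\frac{\|(R-b)u\|^2}{b\|u\|^2-\langle Ru,u\rangle}.
\]
Subtracting $b$ from both sides gives \eqref{quotient}.
\end{proof}

\section{Enclosures for operator matrices}\label{matrices}

\subsection{The Schur complement}
We work in the setting of \cite[\S4.1]{BS}. The matrix \eqref{matrix} acts on
$\cH_1\oplus\cH_2$. Its diagonal entries are self-adjoint, $A$ is bounded below
with closed form $\fa$, and $d=\max\Spec(D)<\infty$. The entry $B$ is closed
and densely defined, $\Dom(\fa)\subset\Dom(B^*)$, and $\Dom(B)$ is contained in
$\Dom(D)$ and is a core for $D$.

Fix $\nu<\min\Spec(A)$. The closed graph theorem shows that
$B^*(A-\nu)^{-1/2}$ is bounded. Hence $G=\overline{(A-\nu)^{-1}B}$ is bounded
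with range in $\Dom(\fa)$, and for $\mu>d$ the form
\[
\fs(\mu)[x]=\fa[x]-\mu\|x\|^2+\langle(\mu-D)^{-1}B^*x,B^*x\rangle
\]
is closed and bounded below on $\Dom(\fa)$. The associated self-adjoint
operator is the Schur complement $S(\mu)$. Write
\[
J_\mu x=\begin{pmatrix}x\\(\mu-D)^{-1}B^*x\end{pmatrix}
\qquad\text{for }x\in\Dom(\fa).
\]
The self-adjoint closure $M$ of $M_0$ and the Schur complement are given by
\cite[\S4.2 and Proposition~4.4]{KLT}
\begin{align*}
M\begin{pmatrix}x\\y\end{pmatrix}
&=\begin{pmatrix}(A-\nu)(x+Gy)+\nu x\\B^*x+Dy\end{pmatrix},\\
S(\mu)x&=(A-\nu)\big(x+G(\mu-D)^{-1}B^*x\big)+(\nu-\mu)x.
\end{align*}
In both cases the domain consists of all vectors for which the right side is
defined. Substitution gives
\begin{equation}\label{lift}
(M-\mu)J_\mu x=\begin{pmatrix}S(\mu)x\\0\end{pmatrix}
\qquad\text{for }x\in\Dom(S(\mu)).
\end{equation}
Conversely, the second row of $(M-\mu)z=0$ forces $z=J_\mu x$, and then
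$x\in\Dom(S(\mu))$. Thus $J_\mu$ is a bijection from $\ker S(\mu)$ onto
$\ker(M-\mu)$.

We abbreviate $E_j(\mu)=E_j(S(\mu))$ and $E_j(\cL,\mu)=E_j(S(\mu),\cL)$.

\begin{lemma}\label{monotone}
Let $E$ be one of the functions $E_j(\cdot)$, $E_\infty(\cdot)$ or
$E_j(\cL,\cdot)$ on $(d,\infty)$. Either $E\equiv\infty$, or $E$ is finite and
continuous with
\[
E(\mu)\le E(\lambda)-(\mu-\lambda)\qquad\text{for }d<\lambda\le\mu.
\]
\end{lemma}

\begin{proof}
Put $\theta=(\lambda-d)/(\mu-d)\in(0,1]$. Since $D\le d$,
\[
\theta(\lambda-D)^{-1}\le(\mu-D)^{-1}\le(\lambda-D)^{-1}.
\]
Now $F(\mu)=E(\mu)+\mu-\nu$ is the corresponding min-max value of the form
$(\fa[x]-\nu\|x\|^2)+\langle(\mu-D)^{-1}B^*x,B^*x\rangle$, whose first term is
non-negative. Therefore $\theta F(\lambda)\le F(\mu)\le F(\lambda)$, and all the
assertions follow.
\end{proof}

Let $\kappa(\mu)$ be the number of negative $E_j(\mu)$, that is, the dimension
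of the negative spectral subspace of $S(\mu)$. We keep the standing assumption
of \cite{BS} that $\kappa(\mu)$ is finite for some $\mu>d$, and set
\[
\kappa=\min_{\mu>d}\kappa(\mu),\qquad
\lame=\inf\big(\Spec_\ess(M)\cap(d,\infty)\big).
\]

\begin{lemma}\label{index}
The eigenvalues of $M$ in $(d,\lame)$, counted with multiplicity, can be listed
as $\lambda_1\le\lambda_2\le\cdots$. For each of them,
\[
E_{\kappa+m}(\lambda_m)=0<E_\infty(\lambda_m).
\]
\end{lemma}

\begin{proof}
For $j\le\kappa$ the function $E_j$ is negative everywhere. For
$\kappa<j\le\infty$ it is non-negative at a point where $\kappa(\cdot)$ is
minimal, so it is positive near $d$ by Lemma~\ref{monotone}.

Let $\mu\in(d,\lame)$. Choose $\delta>0$ such that the spectral subspace $Z$ of
$M$ for $[\mu-\delta,\mu+\delta]$ is finite-dimensional. If $x\ne0$ belongs to
the spectral subspace of $S(\mu)$ for $[-\delta,\delta]$, then \eqref{lift}
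gives $\|(M-\mu)J_\mu x\|\le\delta\|x\|\le\delta\|J_\mu x\|$. Hence $J_\mu x$ is
not orthogonal to $Z$. The latter spectral subspace therefore has dimension at
most $\dim Z$, and $0\notin\Spec_\ess(S(\mu))$.

Thus $E_\infty$ has no zero in $(d,\lame)$, and by continuity it is positive
there. By the min-max principle, the number of $E_j$ which vanish at
$\mu\in(d,\lame)$ is $\dim\ker S(\mu)=\dim\ker(M-\mu)$. The functions
$E_{\kappa+1}\le E_{\kappa+2}\le\cdots$ are positive near $d$ and, when finite,
continuous and strictly decreasing. So each has at most one zero, and they reach
zero in the order of their indices. Their zeros in $(d,\lame)$ form the required
list.
\end{proof}

In particular $\kappa(\mu)=\kappa$ for $d<\mu<\lambda_1$, so $\kappa$ is the
index shift used in \cite{BS}. For the rest of this section we fix $\lambda_m$
and put
\[
T=S(\lambda_m),\qquad\ft=\fs(\lambda_m),\qquad\cE=\ker T.
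\]

\subsection{Upper bounds}

\begin{theorem}\label{upper}
Let $(\cL_n)\in\Lambda(\ft)$ and $\eps_n=\delta_\ft(\cE,\cL_n)$. Whenever
$\dim\cL_n\ge\kappa+m$, in particular for all large $n$, the equation
$E_{\kappa+m}(\cL_n,\mu)=0$ has exactly one solution $\mu_n^+>d$. It satisfies
\[
\mu_n^+\ge\lambda_m\qquad\text{and}\qquad\mu_n^+-\lambda_m=\cO(\eps_n^2).
\]
The inequality is strict if $\cL_n\cap\cE=\{0\}$.
\end{theorem}

\begin{proof}
Let $e_n=E_{\kappa+m}(\cL_n,\lambda_m)$. By Lemmas~\ref{index} and~\ref{ritz},
$0\le e_n=\cO(\eps_n^2)$, and $e_n>0$ if $\cL_n\cap\cE=\{0\}$. By
Lemma~\ref{monotone}, $E_{\kappa+m}(\cL_n,\cdot)$ is continuous, strictly
decreasing and non-positive at $\lambda_m+e_n$. It therefore has a unique zero,
which lies in $[\lambda_m,\lambda_m+e_n]$ and equals $\lambda_m$ only if
$e_n=0$.
\end{proof}

\subsection{Lower bounds}
Fix $b>0$ with $(0,b]\cap\Spec(T)=\varnothing$, and let $k$ be the number of
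non-positive eigenvalues of $T$, counted with multiplicity. Then
$E_k(\lambda_m)=0$ and $E_{k+1}(\lambda_m)>b$. For $\mu\ge\lambda_m$,
Lemma~\ref{monotone} gives $E_k(\mu)\le\lambda_m-\mu$. Hence, by the min-max
principle,
\begin{equation}\label{gap}
E_{k+1}(\mu)>b\quad\Longrightarrow\quad
(\lambda_m-\mu,b]\cap\Spec(S(\mu))=\varnothing.
\end{equation}
For $\cL_n\subset\Dom(S(\mu_n^+))$, the lower bound of \cite[\S4.3]{BS} is
\begin{equation}\label{deflower}
\mu_n^-=\mu_n^++b+\frac1{\tau_n^-},\qquad
\tau_n^-=\tau(S(\mu_n^+),b,\cL_n).
\end{equation}
It is defined when $E_{k+1}(\mu_n^+)>b$ and $\tau_n^-<0$. The first condition
says that $S(\mu_n^+)$ has exactly $k$ non-positive eigenvalues and no other
spectrum in $(-\infty,b]$.

The assumption on $S$ in the next theorem is satisfied by every holomorphic
family of type~(A), the case considered in \cite{BS}. Indeed, for such a family
the domain is constant and $S(\cdot)x$ is holomorphic for each $x$ in it
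\cite[\S VII.2.1]{Kat}.

\begin{theorem}\label{lower}
Assume that $\Dom(S(\mu))=\cD$ for all $\mu>d$, and that $\mu\mapsto S(\mu)x$ is
differentiable at $\lambda_m$ for every $x\in\cD$. Let $(\cL_n)\in\Lambda(T)$
and $\eps_n=\delta_T(\cE,\cL_n)$. Then $\mu_n^-$ is defined for all large $n$,
it satisfies $\mu_n^-\le\lambda_m$ whenever it is defined, and
\[
\lambda_m-\mu_n^-=\cO(\eps_n^2).
\]
\end{theorem}

\begin{proof}
Write $R_n=S(\mu_n^+)$ and $\eta_n=\mu_n^+-\lambda_m\ge0$. If $\mu_n^-$ is
defined, then \eqref{gap} and Lemma~\ref{temple} with $a=-\eta_n$ give
$b+1/\tau_n^-\le-\eta_n$. This is the inequality $\mu_n^-\le\lambda_m$.

Since $\cD$ is dense in $\Dom(\ft)$ and $\|\cdot\|_\ft\le C\|\cdot\|_T$ on
$\cD$, we have $(\cL_n)\in\Lambda(\ft)$ and
$\delta_\ft(\cE,\cL_n)\le C\eps_n\to0$. Theorem~\ref{upper} gives
$\eta_n=\cO(\eps_n^2)$. By Lemma~\ref{monotone}, $E_{k+1}(\mu_n^+)>b$ for all
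large $n$.

Define $K_n$ on $\cD$ by $R_n=T+\eta_nK_n$, with $K_n=0$ if $\eta_n=0$. By the
closed graph theorem, each $K_n$ is bounded from $(\cD,\|\cdot\|_T)$ to $\cH_1$.
By differentiability, the sequence $(K_nx)$ is bounded for each $x\in\cD$. The
uniform boundedness theorem yields $\|K_nx\|\le C\|x\|_T$.

Take a unit vector $\phi\in\cE$ and choose $u_n=\phi+r_n\in\cL_n$ with
$\|r_n\|_T\le\eps_n$. Since $T\phi=0$,
\begin{align*}
\|R_nu_n\|&=\|Tr_n+\eta_nK_nu_n\|=\cO(\eps_n),\\
\langle R_nu_n,u_n\rangle
&=\langle Tr_n,r_n\rangle+\eta_n\langle K_nu_n,u_n\rangle=\cO(\eps_n^2).
\end{align*}
Moreover $\|u_n\|\to1$, so $b\|u_n\|^2-\langle R_nu_n,u_n\rangle\to b>0$. For
large $n$, Lemma~\ref{temple} now shows that $\tau_n^-<0$ and
\[
\lambda_m-\mu_n^-=-\eta_n-\Big(b+\frac1{\tau_n^-}\Big)
\le\frac{\|R_nu_n\|^2-b\langle R_nu_n,u_n\rangle}
{b\|u_n\|^2-\langle R_nu_n,u_n\rangle}=\cO(\eps_n^2).\qedhere
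\]
\end{proof}

\section{Examples}\label{examples}

Theorem~4.7 of \cite{BS} also requires $B(D-\lambda_m)^{-1}(D-\mu)^{-1}B^*$ to
be closed on $\cD$. We have not used this condition, and it does exclude cases
covered by Theorem~\ref{lower}.

\begin{example}
Let $A$ be unbounded and let $B$ and $D$ be bounded. Then
$S(\mu)=A-\mu+B(\mu-D)^{-1}B^*$ is a holomorphic family of type~(A) with
$\cD=\Dom(A)$. The operator $B(D-\lambda_m)^{-1}(D-\mu)^{-1}B^*$ is bounded, so
it is not closed on the proper dense subspace $\cD$.
\end{example}

Theorem~4.4 of \cite{BS} is stated with the strict inequality
$\mu_n^+>\lambda_m$. The plane slab with constant coefficients shows that some
proviso, such as the one in Theorem~\ref{upper}, is needed for strictness.

\begin{example}
In \cite[Example~2.1]{BS}, $A=-2\partial_x^2+1$ on $L^2(0,1)$ with Dirichlet
conditions, $D=I$, and $B^*u=(0,-i(u'+u))$ for $u\in H_0^1(0,1)$. Here $d=1$,
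$\lame=\infty$ and
\[
S(\mu)=-\Big(2+\frac1{\mu-1}\Big)\partial_x^2+1-\mu+\frac1{\mu-1},
\qquad\cD=H^2(0,1)\cap H_0^1(0,1).
\]
The $j$th eigenfunction of $S(\mu)$ is $\sin j\pi x$ for every $\mu>1$. It
follows that $\kappa=0$ and
\[
\lambda_m=1+m^2\pi^2+\sqrt{1+m^2\pi^2+m^4\pi^4}.
\]
For $\cL_n=\Span\{\sin j\pi x:1\le j\le n\}$ and $n\ge m$ we obtain
$\mu_n^-=\lambda_m=\mu_n^+$.

The same operator shows that the condition $E_{k+1}(\mu_n^+)>b$ in the
construction of $\mu_n^-$ cannot be omitted. For $m=1$ and the trial space
spanned by $\sin2\pi x$, the upper bound is $\lambda_2$ and the quotient
defining $\tau_n^-$ equals $-1/b$. Formula \eqref{deflower} would then return
$\lambda_2>\lambda_1$.
\end{example}

\end{document}
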